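# From generic to exact infinite transitivity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Andrist and Arzhantsev proved that the group generated by $(x+\alpha y^r,y)$ and $(x,y+\beta x^s)$ has an open orbit on $(\mathbb C^2)^m$ for every $m$ if and only if $rs\ge2$. We determine all its orbits on $m$-tuples. We extend the result to arbitrary finite collections of $\mathbb G_a$-actions on the plane and to root subgroups of affine toric varieties. The main tool is a general theorem: an infinite-dimensional, infinitesimally primitive, algebraically generated group is infinitely transitive modulo a finite equivalence relation. In particular, a 2-transitive algebraically generated group is either algebraic or infinitely transitive. We also prove the finite-codimension conjecture of Andrist and Arzhantsev.

## 1. Introduction

The ground field $K$ is algebraically closed of characteristic zero. Throughout, $X$ is an irreducible variety of dimension $n\ge1$.

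A group $G\subseteq\operatorname{Aut}X$ is *algebraically generated* if it is generated by a family of connected algebraic subgroups $H_i$. We write $\mathfrak g$ for the Lie algebra of vector fields generated by the $\operatorname{Lie}H_i$, and $\mathfrak g_x$ for the subalgebra of fields vanishing at $x$.

The action is *generically $m$-transitive* if $G$ has an open orbit on $X^m$. It is *(generically) infinitely transitive* if it is (generically) $m$-transitive for all $m$.

### Previous results

Let $G_{r,s}$ be generated by the subgroups $(x+\alpha y^r,y)$ and $(x,y+\beta x^s)$.

- $G_{r,s}$ is infinitely transitive on its open orbit exactly when $rs=2$ [AKZ, LPS, CT]. More generally, finitely many root subgroups fixing the origin generate a group infinitely transitive on $\mathbb A^2\setminus\{0\}$ exactly when their roots generate $\mathbb Z^2$ [CT]. For general root subgroups this lattice condition is necessary but not sufficient [AA, §3].
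- The main theorem of Andrist and Arzhantsev [AA, Theorem 18], proved analytically over $\mathbb C$, says that $G_{r,s}$ is generically infinitely transitive exactly when $rs\ge2$. Their proof shows that the open orbit contains every tuple for which the numbers $x_i^{rs-1}$ are distinct and nonzero, and likewise the numbers $y_i^{rs-1}$.
- For affine $X$ with $n\ge2$, the group $\operatorname{SAut}X$ generated by all $\mathbb G_a$-subgroups is infinitely transitive on its open orbit, if it has one [AFKKZ, Theorem 2.2]. For quasi-affine $X$ with $n\ge2$ and a nontrivial $\mathbb G_a$- or $\mathbb G_m$-action, 2-transitivity of the full group $\operatorname{Aut}X$ implies infinite transitivity [A].
- The only faithful 3-transitive action of a connected algebraic group is that of $\mathrm{PGL}_2$ on $\mathbb P^1$ (Knop [Kn]). The only faithful, transitive, generically $(n+2)$-transitive action of a connected algebraic group in dimension $n$ is that of $\mathrm{PGL}_{n+1}$ on $\mathbb P^n$ (Freitag–Moosa [FM]; see [KR] for all characteristics).

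### New results

Let $\mu$ be a finite group that acts freely on a $G$-orbit $O$ and commutes with $G$. We say that $G$ is *infinitely transitive on $O$ modulo $\mu$* if, for every $m$, it is transitive on the $m$-tuples of points of $O$ lying in pairwise distinct $\mu$-orbits.

**Theorem 1.** *Let $n\ge2$ and $r_1,\dots,r_n\ge0$. Let $G\subseteq\operatorname{Aut}\mathbb A^n$ be generated by the flows of $x_{i+1}^{r_i}\,\partial/\partial x_i$, $i\in\mathbb Z/n$. Then $G$ is generically infinitely transitive if and only if $r_1\cdots r_n\ge2$. In that case let*
$$\mu=\{t\in(K^*)^n:\ t_i=t_{i+1}^{r_i}\text{ for all }i\},$$
*a cyclic group of order $r_1\cdots r_n-1$. Two tuples in $(\mathbb A^n)^m$ lie in the same $G$-orbit if and only if they satisfy the same equations of the forms $p_i=0$ and $p_i=tp_j$, $t\in\mu$.*

For $G_{r,s}$ we have $\mu=\{(\zeta,\zeta^s):\zeta^{rs-1}=1\}$. So there are only finitely many orbits on $(\mathbb A^2)^m$, and Theorem 1 lists them all.

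In the plane the generators need not be root subgroups.

**Theorem 2.** *Let $G\subseteq\operatorname{Aut}\mathbb A^2$ be generated by finitely many $\mathbb G_a$-subgroups, and suppose that $G$ is not an algebraic group. Then its fixed point set $F$ and its centralizer $\mu$ in $\operatorname{Aut}\mathbb A^2$ are finite, and $G$ is infinitely transitive on $\mathbb A^2\setminus F$ modulo $\mu$.*

Next let $X$ be a normal affine toric variety with torus $T$, character lattice $M$ and dual lattice $N$. A *root* is an element $e\in M$ that pairs to $-1$ with one primitive ray generator $\rho_e$ and nonnegatively with the others. It defines the locally nilpotent derivation $D_e(\chi^u)=\langle u,\rho_e\rangle\chi^{u+e}$.

For a set $R$ of roots, let $G_R$ be generated by the flows of the $D_e$, $e\in R$, and put $\Pi=\{\rho_e:e\in R\}$. Let $\Gamma$ be the directed graph on $\Pi$ with an arrow $\sigma\to\rho_e$ whenever $e\in R$ and $\langle e,\sigma\rangle>0$. Put $\deg u=\sum_{\rho\in\Pi}\langle u,\rho\rangle$, and call a root *nonlinear* if its degree is positive.

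If $\Pi$ does not span $N_{\mathbb Q}$, some nontrivial character is invariant and there is no open orbit. If $\Pi$ spans $N_{\mathbb Q}$, there is an open orbit $O\supseteq T$.

**Theorem 3.** *Assume that $\Pi$ spans $N_{\mathbb Q}$.*

1. *$G_R$ is generically infinitely transitive if and only if every vertex of $\Gamma$ can be reached, by a directed path of length $\ge0$, from $\rho_e$ for some nonlinear $e\in R$.*
2. *Suppose that $\Gamma$ is strongly connected, $R$ contains a nonlinear root, and $R$ spans $M_{\mathbb Q}$. Then $G_R$ is infinitely transitive on $O$ modulo $\mu=\bigcap_{e\in R}\ker\chi^e$.*
3. *$G_R$ is infinitely transitive on $O$ if and only if $\Gamma$ is strongly connected, $R$ contains a nonlinear root, and $R$ generates $M$.*

These theorems rest on the following results, which hold for arbitrary varieties. For a transitive action, write $x\sim y$ if $\mathfrak g_x=\mathfrak g_y$.

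**Theorem 4.** *Let $G$ be algebraically generated and transitive on $X$, with $\dim\mathfrak g=\infty$, and let $x\in X$. The following are equivalent.*

- *(a) $\mathfrak g_x$ is a maximal subalgebra of $\mathfrak g$.*
- *(b) The stabilizer $G_x$ has an orbit with finite complement.*
- *(c) The classes of $\sim$ are finite, and for every $m$ the group $G$ is transitive on $m$-tuples of pairwise inequivalent points.*

**Corollary 5.** *An algebraically generated group that is 2-transitive on $X$ is either a linear algebraic group or infinitely transitive. If $n\ge2$, then 3-transitivity implies infinite transitivity.*

**Corollary 6** (Conjecture 19 of [AA]). *Let $X$ be affine with $n\ge2$, and let $N(X)$ be the Lie algebra generated by all locally nilpotent derivations of $K[X]$. Suppose that locally nilpotent derivations $D_1,\dots,D_k$ generate a subalgebra of finite codimension in $N(X)$, and that the group generated by their flows has an open orbit. Then this group is infinitely transitive on that orbit.*

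**Theorem 7.** *Let $G\subseteq\operatorname{Aut}X$ be algebraically generated.*

1. *$G$ is generically infinitely transitive if and only if $\mathfrak gf=\{v(f):v\in\mathfrak g\}$ is infinite-dimensional for every nonconstant $f\in K(X)$.*
2. *If $G$ is generically $(n+2)$-transitive, then it is generically infinitely transitive, unless $(X,G)\cong(\mathbb P^n,\mathrm{PGL}_{n+1})$.*

To my knowledge these statements are new, apart from the special cases listed under previous results. The proofs are algebraic, so they also answer the request in [AA, §1] for algebraically proved criteria in terms of $\mathfrak g$. Condition (a) and the filtration by order of vanishing are classical in the Lie–Cartan theory of transitive Lie algebras [GS]. Cartan's classification is not used.

## 2. Preliminaries

We use four standard facts about an algebraically generated group $G$.

**(F1)** The vector fields on $X$ form a rational $H_i$-module, on which $\operatorname{Lie}H_i$ acts by the bracket. Hence $\mathfrak g$ is the span of the $G$-conjugates of the $\operatorname{Lie}H_i$, and the ideals of $\mathfrak g$ are exactly its $G$-stable subspaces. If $H_i\cong\mathbb G_a$, then $\operatorname{Lie}H_i$ acts locally nilpotently on $\mathfrak g$.

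**(F2)** Orbits on $X^m$ are smooth, irreducible and locally closed. The tangent space to the orbit at $P$ is the space $\mathfrak g(P)$ of values at $P$ of the diagonally acting fields. In particular, the smooth points $P$ with $\mathfrak g(P)=T_PX^m$, if there are any, form a single open orbit. See [AFKKZ, §1.1].

**(F3)** $G$ has an open orbit on $X^m$ if and only if $K(X^m)^G=K$. See [AFKKZ, §1.1].

**(F4)** An equivariant morphism between $G$-homogeneous varieties of equal dimension is finite étale. Indeed, it is so over a dense open set, whose translates cover the target.

Now let $\mathfrak g$ be any Lie algebra of vector fields on a smooth variety $X$. For a subspace $V\subseteq\mathfrak g$, put $\operatorname{rk}V=\max_x\dim V(x)$ and
$$Z(V)=\{x:V(x)=0\},\qquad \Delta(V)=\{x:V(x)\ne T_xX\}.$$
For a closed subvariety $Y$, let $\operatorname{st}(Y)\subseteq\mathfrak g$ be the subalgebra of fields tangent to $Y$, that is, preserving its ideal sheaf.

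For a finite set $S\subset X$, let $\mathfrak g_S^k$ consist of the fields in $\mathfrak g$ vanishing to order at least $k$ at every point of $S$. It has finite codimension. We have $\mathfrak g_x^1=\mathfrak g_x$ and
$$[\mathfrak g,\mathfrak g_S^{k+1}]\subseteq\mathfrak g_S^k,\qquad[\mathfrak g_x,\mathfrak g_x^k]\subseteq\mathfrak g_x^k.\tag{1}$$

**Lemma 8.**

- *(a) If $v$ has order exactly $k\ge1$ at $x$ and $V(x)=T_xX$, then $[w,v]$ has order exactly $k-1$ at $x$ for some $w\in V$.*
- *(b) If $[v,V]\subseteq V$, then $v$ is tangent to every irreducible component of $Z(V)$ and of $\Delta(V)$.*
- *(c) Let $Y$ be closed and irreducible, and let $y\in Y$. Let $V$ be either $\operatorname{st}(Y)$ or the space of fields in $\mathfrak g$ vanishing on $Y$. If $V$ has finite codimension in $\mathfrak g$, then $\mathfrak g_y^k\subseteq V$ for some $k$.*

*Proof.* (a) The leading term of $v$ is a nonzero homogeneous polynomial map of degree $k$. The term of degree $k-1$ of $[w,v]$ is its derivative in the direction $w(x)$. In characteristic zero, some directional derivative is nonzero.

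(b) Locally, $Z(V)$ is defined by the functions $w(f)$, with $w\in V$ and $f$ regular. The set $\Delta(V)$ is defined by the functions $\omega(w_1,\dots,w_n)$, with $w_j\in V$ and $\omega$ a regular $n$-form. By the Leibniz rule, $v$ preserves both ideals. A derivation of a Noetherian $\mathbb Q$-algebra that preserves an ideal also preserves its minimal primes [S].

(c) The descending chain $V+\mathfrak g_y^k$ stabilizes, so it suffices to show that its intersection is $V$. Let $v$ lie in the intersection, and let $I\subset\mathcal O_{X,y}$ be the ideal of $Y$. In the first case $v(I)\subseteq\bigcap_k(I+\mathfrak m_y^k)=I$ by Krull's intersection theorem. In the second case, likewise, $v(\mathcal O_{X,y})\subseteq I$. Since $Y$ is irreducible, $v\in V$. ∎

## 3. Primitive actions

### Proof of Theorem 4

The variety $X$ is smooth because it is homogeneous. The relation $\sim$ is $G$-invariant. All the $\mathfrak g_y$ have codimension $n$, so the class of $x$ is $[x]=Z(\mathfrak g_x)$.

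**(c)⇒(b).** The set $X\setminus[x]$ is a $G_x$-orbit.

**(b)⇒(a).** Let $y$ lie in the cofinite $G_x$-orbit. The $G$-orbit of $(x,y)$ is dense in $X^2$, so $\mathfrak g_x(y)=T_yX$ by (F2). Thus $\Delta(\mathfrak g_x)$ is finite.

Let $\mathfrak p$ be a proper subalgebra containing $\mathfrak g_x$. Then $\Delta(\mathfrak p)$ is finite and contains $x$. By Lemma 8(b), $\mathfrak p$ is tangent to the point $x$, so $\mathfrak p=\mathfrak g_x$.

**(a)⇒(c).** By transitivity, (a) holds at every point.

*Step 1: the classes are finite.* Otherwise there are $y\in[x]$ and $w\in\mathfrak g$ such that $w(y)$ is a nonzero tangent vector to $[x]$. Every $v\in\mathfrak g_y$ vanishes on $[x]$, so $[w,v](y)=0$.

Hence $\mathfrak g_y+Kw$ is a subalgebra in which $\mathfrak g_y$ is an ideal. By (a) this subalgebra is $\mathfrak g$. But by Lemma 8(a), an ideal of $\mathfrak g$ contained in $\mathfrak g_y$ is zero. This contradicts $\dim\mathfrak g=\infty$.

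*Step 2: $Z(\mathfrak g_x^k)=[x]$ for all $k\ge1$.* Call an irreducible closed set *small* if it lies in $Z(V)$ for some subspace $V$ of finite codimension. Points are small, and $X$ is not.

Let $Y$ be a small set of maximal dimension, and let $y\in Y$. By Lemma 8(c), $Y\subseteq Z(\mathfrak g_y^l)$ for some $l$. All components of $Z(\mathfrak g_y^l)$ are small, so $Y$ is one of them. By (1) and Lemma 8(b), $\mathfrak g_y\subseteq\operatorname{st}(Y)$. Also $\operatorname{st}(Y)\ne\mathfrak g$, because $Y\ne X$.

By (a), therefore, $\mathfrak g_y=\operatorname{st}(Y)$ for every $y\in Y$. So $Y$ lies in one class, and is a point by Step 1.

It follows that $Z(\mathfrak g_x^k)$ is finite. By (1) and Lemma 8(b) again, $\mathfrak g_x$ vanishes on this set. Hence $Z(\mathfrak g_x^k)=[x]$.

*Step 3: if $S$ is finite and $y$ is equivalent to no point of $S$, then*
$$\mathfrak g_S^k(y)=T_yX\quad\text{for all }k.\tag{2}$$

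The descending chain $\mathfrak g_S^k+\mathfrak g_y$ stabilizes. By (1), its stable value is a subalgebra, hence equals $\mathfrak g_y$ or $\mathfrak g$. So it suffices to show that $\mathfrak g_S^k(y)\ne0$ for all $k$.

We use induction on $|S|$. The case $S=\emptyset$ is trivial, and the case $|S|=1$ is Step 2. Otherwise write $S=A\cup B$ with $A$ and $B$ proper subsets.

Since $\dim\mathfrak g=\infty$, we have $\mathfrak g_y^2\ne0$. By Lemma 8(a), some $v\in\mathfrak g$ has order exactly $2$ at $y$. By induction and Lemma 8(a), there is $b\in\mathfrak g_B^{k+2}$ such that $[b,v]$ has order exactly $1$ at $y$. For the same reason there is $a\in\mathfrak g_A^{k+1}$ with $[a,[b,v]](y)\ne0$. By (1),
$$[a,[b,v]]\in\mathfrak g_A^k\cap\mathfrak g_B^k=\mathfrak g_S^k.$$
This proves (2).

*Step 4.* Let $Q=(y_1,\dots,y_m)$ consist of pairwise inequivalent points, none equivalent to a point of the finite set $S$. Apply (2) to each $y_i$ and the set $S\cup\{y_j:j\ne i\}$. This gives
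$$\mathfrak g_S^k(Q)=T_QX^m\quad\text{for all }k.\tag{3}$$
Taking $S=\emptyset$ and using (F2), we see that all tuples of pairwise inequivalent points lie in one orbit. ∎

### Proof of Corollary 5

If $\dim\mathfrak g=\infty$, condition (b) of Theorem 4 holds. An invariant equivalence relation with finite classes is trivial by 2-transitivity. So $G$ is infinitely transitive.

Suppose $\dim\mathfrak g<\infty$. The image $A$ of $G$ in $\mathrm{GL}(\mathfrak g)$ is generated by connected algebraic subgroups, so it is a connected algebraic group. The map $x\mapsto\mathfrak g_x$ is an equivariant morphism from $X$ onto an $A$-orbit in a Grassmannian.

This map is injective, since $\mathfrak g_x(y)=T_yX$ for $y\ne x$. By (F4) it is an isomorphism. It identifies the action of $G$ with that of $A$, so $G$ is a linear algebraic group. The last assertion now follows from Knop's theorem quoted in §1. ∎

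### Subalgebras of finite codimension

**Proposition 9.** *Let $G$ satisfy the hypotheses and equivalent conditions of Theorem 4, and let $\sim$ be its equivalence relation. Let $H$ be generated by some of the $H_i$. Suppose that its Lie algebra $\mathfrak h$ has finite codimension in $\mathfrak g$, and that $H$ has an open orbit $O$. Then, for every $m$, $H$ is transitive on $m$-tuples of pairwise inequivalent points of $O$.*

*Proof.* Let $P$ be such a tuple, let $S$ be the set of its entries, and put $Y=\overline{HP}\subseteq X^m$. Since $\mathfrak h\subseteq\operatorname{st}(Y)$, Lemma 8(c), applied on $X^m$, gives $\mathfrak g_S^k\subseteq\operatorname{st}(Y)$ for some $k$.

The orbit $HP$ is irreducible and projects onto $O$ in each coordinate. So it contains a tuple $Q$ with no entry equivalent to a point of $S$. The entries of $Q$ are pairwise inequivalent, so (3) gives
$$T_Q(HP)=T_QY\supseteq\mathfrak g_S^k(Q)=T_QX^m.$$
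Thus $HP$ is the unique open $H$-orbit in $X^m$. ∎

*Proof of Corollary 6.* The group $\operatorname{SAut}X$ has Lie algebra $N(X)$ and has an open orbit $U$ containing the given one. It is infinitely transitive on $U$ by [AFKKZ, Theorem 2.2]. By (F2), $\dim N(X)=\infty$ and the relation $\sim$ on $U$ is equality. Condition (b) of Theorem 4 holds, so Proposition 9 applies on $U$. ∎

## 4. Generic transitivity: proof of Theorem 7

We work on the smooth locus of $X$. Put
$$E=\{f\in K(X):\dim_K\mathfrak gf<\infty\},\qquad\mathfrak n=\{v\in\mathfrak g:v(E)=0\}.$$
A function lies in $E$ exactly when it is killed by a subspace of finite codimension. So $E$ is a $G$-stable subfield.

A derivation that kills a transcendence basis of $E$ kills $E$. Hence $\mathfrak n$ has finite codimension in $\mathfrak g$. It is an ideal by (F1). If $E\ne K$, then $\operatorname{rk}\mathfrak n<n$.

**Part 1.** If $E\ne K$, then for every $P\in X^m$,
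$$\dim\mathfrak g(P)\le\dim\mathfrak g/\mathfrak n+m(n-1).$$
This is less than $mn$ for large $m$, so $G$ is not generically infinitely transitive.

Conversely, let $m\ge0$ be minimal such that $G$ has no open orbit on $X^{m+1}$. By (F3) there is a nonconstant invariant $\Phi\in K(X^{m+1})$, and by minimality it depends on the last variable. For general $P\in X^m$, the function $\Phi(P,\cdot)$ is nonconstant. It is killed by all fields in $\mathfrak g$ that vanish at the entries of $P$, so it lies in $E$.

**Part 2.** Suppose that $G$ is generically $(n+2)$-transitive and $E\ne K$. Let $O\subseteq X$ be the open orbit. Put $\mathfrak a=\mathfrak g/\mathfrak n$, and let $A$ be the image of $G$ in $\mathrm{GL}(\mathfrak a)$. It is a connected algebraic group.

The spaces $\mathfrak n(x)$ form a proper subbundle of $TO$. Therefore
$$\varphi(x)=\ker\big(\mathfrak a\to T_xX/\mathfrak n(x)\big)=(\mathfrak g_x+\mathfrak n)/\mathfrak n$$
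defines an equivariant morphism from $O$ onto an $A$-orbit $Y$ in a Grassmannian of proper subspaces of $\mathfrak a$. For general $x,y$ we have $\mathfrak g_x+\mathfrak g_y=\mathfrak g$, by generic 2-transitivity. So $\varphi$ is nonconstant, and $l=\dim Y$ satisfies $1\le l\le n$.

The action of $A$ on $Y$ is generically $(n+2)$-transitive. By the theorem of Freitag and Moosa quoted in §1, $Y\cong\mathbb P^l$ and $A$ acts as $\mathrm{PGL}_{l+1}$. Comparing dimensions gives $l(l+2)\ge l(n+2)$, so $l=n$.

By (F4), $\varphi$ is finite étale. Since $\mathbb P^n$ is simply connected, $\varphi$ is an isomorphism. Thus $O$ is complete, $X=O\cong\mathbb P^n$, and $G=\mathrm{PGL}_{n+1}$. ∎

## 5. Root subgroups

We keep the notation of Theorem 3 and write $G=G_R$. For $w\in N_K=N\otimes K$, let $\theta_w(\chi^u)=\langle u,w\rangle\chi^u$. These fields form $\mathfrak t=\operatorname{Lie}T$. We have $D_e=\chi^e\theta_{\rho_e}$ and
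$$[\chi^u\theta_w,\chi^{u'}\theta_{w'}]=\chi^{u+u'}\big(\langle u',w\rangle\theta_{w'}-\langle u,w'\rangle\theta_w\big).\tag{4}$$
The torus normalizes $G$, preserves $O$, and grades $\mathfrak g$ by $M$.

Call a strongly connected component $C$ of $\Gamma$ a *source* if no arrow enters it from outside. Every vertex can be reached from a source. For a source $C$, put
$$R_C=\{e\in R:\rho_e\in C\},\qquad M_C=\{u\in M:\langle u,\rho\rangle=0\text{ for all }\rho\in\Pi\setminus C\}.$$
Then $\emptyset\ne R_C\subseteq M_C$. The derivations $D_e$ with $e\in R_C$ preserve $K[M_C]$, and the other generators kill it. The condition in Theorem 3(1) says that $R_C$ contains a nonlinear root for every source $C$.

**Lemma 10.** *Let $C$ be a source such that $R_C$ contains a nonlinear root. Then there are infinitely many roots $f\in M_C$ with $\rho_f\in C$ and $D_f\in\mathfrak g$.*

*Proof.* Suppose that the set $\bar R\supseteq R_C$ of such roots is finite, and let $d\ge1$ be their largest degree. For each $f\in\bar R$ of degree $d$ there is $\sigma\in C$ with $b:=\langle f,\sigma\rangle>0$. Choose the pair $(f,\sigma)$ so that the directed distance from $\rho:=\rho_f$ to $\sigma$ is minimal. Note that $\sigma\ne\rho$.

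Let $\tau\to\sigma$ be the last arrow of a shortest path. It comes from some $e\in R_C$ with $\rho_e=\sigma$ and $\langle e,\tau\rangle>0$. In particular $\deg e\ge0$. Put $a=\langle e,\rho\rangle\ge0$.

Suppose $a=0$. Then $\tau\ne\rho$, the vector $e+f$ is a root with ray $\rho$, and $[D_e,D_f]=bD_{e+f}$. So $e+f\in\bar R$ has degree $d$ and $\langle e+f,\tau\rangle>0$. This contradicts minimality.

Hence $a>0$. Write $(b)_k=b(b-1)\cdots(b-k+1)$. Induction using (4) gives the known formula (cf. [AKZ, CT])
$$(\operatorname{ad}D_e)^kD_f=\chi^{f+ke}\big((b)_k\,\theta_\rho-ka\,(b)_{k-1}\,\theta_\sigma\big).$$
For $k=b+1$ this is a nonzero multiple of $D_{e'}$, where $e'=f+(b+1)e$ is a root with ray $\sigma$. Thus $e'\in\bar R$. Moreover $\deg e'\ge d$ and $\langle e',\rho\rangle=(b+1)a-1>0$.

The same computation with $e'$ in place of $e$ gives $f+(b+1)e'\in\bar R$. Its degree exceeds $d$, a contradiction. ∎

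### Proof of Theorem 3

**Part 1.** We use $E$ and $\mathfrak n$ from §4.

Suppose that, for some source $C$, the set $R_C$ contains no nonlinear root. The algebra $\mathfrak g^C$ generated by the $D_e$, $e\in R_C$, is spanned by nonzero regular fields $\chi^u\theta_w$ with $\deg u\le0$.

Regularity forces $\langle u,\rho\rangle\ge-1$ for every ray $\rho$. To see this, apply the field to a character $\chi^{u'}$ with $\langle u',\rho\rangle=1$ and $\langle u',w\rangle\ne0$; the result must be regular along the divisor of $\rho$. Since $\Pi$ spans $N_{\mathbb Q}$, these inequalities and $\deg u\le0$ leave only finitely many $u$. So $\dim\mathfrak g^C<\infty$.

The algebras $\mathfrak g$ and $\mathfrak g^C$ have the same image in $\operatorname{Der}K[M_C]$. Hence $K\ne K[M_C]\subseteq E$, and $G$ is not generically infinitely transitive.

Conversely, suppose that every source carries a nonlinear root of $R$. The field $E$ is $T$-stable, so $\mathfrak n$ is a graded ideal. Let $W\subseteq N_K$ be the span of all $w$ such that $\chi^u\theta_w\in\mathfrak n$ for some $u$. Then $\dim W=\operatorname{rk}\mathfrak n$.

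Having finite codimension, $\mathfrak n$ contains all but finitely many homogeneous components of $\mathfrak g$. By Lemma 10, $W$ contains a vertex of every source.

If $e\in R$ does not vanish on $W$, choose $\chi^u\theta_w\in\mathfrak n$ with $\langle e,w\rangle\ne0$. Bracketing it with $D_e$ and using (4) shows that $\rho_e\in W$. Thus membership in $W$ propagates along arrows, and $\Pi\subseteq W$. So $\operatorname{rk}\mathfrak n=n$ and $E=K$. Now apply Theorem 7(1).

**Part 2.** The group $\tilde G=TG$ is transitive on $O$. Its Lie algebra $\tilde{\mathfrak g}=\mathfrak t+\mathfrak g$ is infinite-dimensional by Lemma 10. Let $o\in T\subseteq O$ be the identity element. Then $\tilde{\mathfrak g}=\mathfrak t\oplus\tilde{\mathfrak g}_o$, and for $e\in R$,
$$v_e:=D_e-\theta_{\rho_e}=(\chi^e-1)\theta_{\rho_e}\in\tilde{\mathfrak g}_o.$$

Let $\mathfrak p\supsetneq\tilde{\mathfrak g}_o$ be a subalgebra, and put $W=\{w:\theta_w\in\mathfrak p\}\ne0$. For $w\in W$ we have $[\theta_w,v_e]=\langle e,w\rangle D_e\in\mathfrak p$. So $\rho_e\in W$ whenever $e$ does not vanish on $W$.

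Since $R$ spans $M_{\mathbb Q}$, the space $W$ contains a vertex of $\Gamma$. By strong connectivity it contains all vertices. Hence $\mathfrak p=\tilde{\mathfrak g}$, and $\tilde G$ satisfies Theorem 4(a).

We now compute the relation $\sim$ for $\tilde G$. If $y\sim o$, then $\mathfrak t\cap\tilde{\mathfrak g}_y=0$, so $y\in T$. All the $v_e$ vanish at $y$, so $y\in\mu$. Conversely, $\mu$ commutes with $\tilde G$, so $\mu\subseteq[o]$.

Thus $[o]=\mu$. By transitivity, the classes are the $\mu$-orbits and $\mu$ acts freely on $O$. Proposition 9, applied to $G\subseteq\tilde G$, finishes the proof.

**Part 3.** Sufficiency is part 2 with $\mu=1$.

Suppose that $G$ is infinitely transitive on $O$. Then $\dim\mathfrak g=\infty$, and $R$ contains a nonlinear root by part 1. The stabilizer $G_o$ fixes every point of $\mu$, so $\mu=1$ and $R$ generates $M$. This is the argument of [AA, Proposition 15].

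If $\Gamma$ is not strongly connected, take a source $C\ne\Pi$. Then $0<\operatorname{rk}M_C<n$. Since $\mathfrak g$ preserves $K[M_C]$, the space
$$\{v\in\mathfrak g:(v\chi^u)(o)=0\text{ for all }u\in M_C\}$$
is a subalgebra. It contains $\mathfrak g_o$ and has codimension $\operatorname{rk}M_C$. This contradicts the implication (b)⇒(a) of Theorem 4. ∎

### Proof of Theorem 1

Here $\Pi$ is the standard basis, and the $i$-th root has degree $r_i-1$. The arrows of $\Gamma$ are $i+1\to i$ for those $i$ with $r_i>0$. If some $r_i=0$, or if all $r_i=1$, the condition of Theorem 3(1) fails.

Otherwise $\Gamma$ is a cycle, some root is nonlinear, and $\mu$ has order $r_1\cdots r_n-1$. So Theorem 3(2) applies. The origin is fixed. Any other point can be moved into $T$, since $x_i$ can be made nonzero once $x_{i+1}$ is. Hence $O=\mathbb A^n\setminus\{0\}$.

The equations in the statement are $G$-invariant. Given two tuples satisfying the same equations, choose one index for each $\mu$-orbit that occurs among the nonzero entries. By Theorem 3(2), some $g\in G$ matches the entries with these indices. It matches the remaining entries because it fixes $0$ and commutes with $\mu$. ∎

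## 6. The plane: proof of Theorem 2

Let $D_1,\dots,D_k$ be the nonzero locally nilpotent derivations whose flows generate $G$. On an affine variety, an algebraically generated group with $\dim\mathfrak g<\infty$ is algebraic [KZ]. So $\dim\mathfrak g=\infty$.

We use the following standard facts about a nonzero locally nilpotent derivation $D$ of a $K$-domain $B$ [F].

- The kernel of $D$ is algebraically closed in $B$, and $B$ has transcendence degree one over it.
- If $h$ divides $Dh$, then $Dh=0$.
- If $Df=1$, then $B=(\ker D)[f]$.
- If $B=K[x,y]$, then $D=h(x)\partial_y$ in suitable coordinates (Rentschler).

By the last fact, every field in $\mathfrak g$ has divergence zero.

*Step 1: $\mathfrak g$ has no ideal of rank one.* Suppose that $\mathfrak j$ is such an ideal. Its nonzero elements are proportional over $K(x,y)$, so they have the same kernel $B\subset K[x,y]$. This ring contains their Hamiltonians, so it has transcendence degree one. It is algebraically closed in $K[x,y]$. It is $\mathfrak g$-stable because $\mathfrak j$ is an ideal.

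We claim that $B=K[f]$ for a coordinate $f$. If $D_1B=0$, then $B=\ker D_1$, and the claim follows from Rentschler's theorem. Otherwise $D_1|_B$ has kernel $K$, so $D_1f=1$ for some $f\in B$. Then $B=K[f]$ and $K[x,y]=(\ker D_1)[f]$, so $f$ is again a coordinate.

We may therefore assume $B=K[x]$. Each $D_i$ is locally nilpotent on $K[x]$ and has divergence zero. So $D_i=c_i\partial_x+h_i(x)\partial_y$ with $c_i\in K$. Finitely many such fields generate a finite-dimensional Lie algebra, a contradiction.

*Step 2: the open orbit.* By Step 1, $\operatorname{rk}\mathfrak g=2$, so $G$ has an open orbit $O$. Suppose that an irreducible curve $\{h=0\}$ lies in its complement. This curve is $G$-stable, so $h\mid D_ih$ and hence $D_ih=0$ for all $i$. This contradicts $\operatorname{rk}\mathfrak g=2$.

So $\mathbb A^2\setminus O$ is finite. Since the generating subgroups are connected, it equals $F$.

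*Step 3: $\mathfrak g_p$ is maximal for $p\in O$.* Otherwise $\mathfrak g_p$ lies in a subalgebra $\mathfrak p$ of codimension one. The realization theorem of Guillemin–Sternberg and Blattner [GS, B], in codimension one, provides a Lie algebra homomorphism
$$\psi:\mathfrak g\to K[[t]]\partial_t\quad\text{with}\quad\psi^{-1}\big(tK[[t]]\partial_t\big)=\mathfrak p.$$
Some generator, say $D_1$, is not in $\mathfrak p$. After a formal change of variable, $\psi(D_1)=\partial_t$. Since $\operatorname{ad}D_1$ is locally nilpotent, $\psi(\mathfrak g)\subseteq K[t]\partial_t$.

If all the $\psi(D_i)$ are constant, then $\psi(\mathfrak g)$ is one-dimensional. Otherwise some $\psi(D_i)$ has degree $d\ge1$. Its bracket with a field of degree $l>d$ has degree $l+d-1>d$. Local nilpotency of $\operatorname{ad}D_i$ therefore forces every element of $\psi(\mathfrak g)$ to have degree at most $d$.

In both cases $\psi(\mathfrak g)$ is finite-dimensional, so $\ker\psi$ is a nonzero ideal contained in $\mathfrak p$. It is $G$-stable, so its rank equals $\dim(\ker\psi)(p)\le\dim\mathfrak p(p)=1$. This contradicts Step 1.

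*Step 4: the classes are the $\mu$-orbits.* By Step 3, condition (c) of Theorem 4 holds on $O$. Let $p\sim q$, and consider the $G$-orbit of $(p,q)$. Its two projections to $O$ have finite fibres, so they are finite étale by (F4).

The plane minus a finite set is simply connected, by purity of the branch locus. So both projections are isomorphisms. The orbit is therefore the graph of an automorphism of $O$ that commutes with $G$ and sends $p$ to $q$. This automorphism extends to $\mathbb A^2$, because $K[O]=K[x,y]$.

Conversely, every $c\in\mu$ preserves $O$ and fixes every field in $\mathfrak g$, so $cp\sim p$. By transitivity of $G$ on $O$, the element $c$ is determined by $cp$.

Hence $\mu$ is finite, acts freely on $O$, and has the classes of $\sim$ as its orbits. Theorem 4(c) now gives the assertion. ∎
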